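\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ham}{Ham}
\DeclareMathOperator{\osc}{osc}
\newcommand{\hham}{\widehat{\ham}}

\begin{document}
\title[Spectrally-large scale geometry in tori]{Spectrally-large scale geometry in tori:\\ the absence of quasimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hamiltonian diffeomorphism group of the standard torus $\bT^{2n}$ has no non-zero homogeneous quasimorphism controlled by Floer-theoretic spectral invariants. In particular, it has none that is Lipschitz for the spectral norm. The opposite holds for the co-disk bundle of $\bT^n$, although both groups contain infinite-dimensional flats. The result follows from a collapse of the spectral norm: every finite set of Hamiltonian diffeomorphisms has a translate in which products grow at most at a universal rate, however large the factors are.
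\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $(M,\omega)$ be a closed symplectically aspherical manifold. A Hamiltonian $H:[0,1]\times M\to\bR$ generates a flow $\phi^t_H$ by $\omega(\cdot,X_{H_t})=dH_t$. Let $c_+(H)$ be the spectral invariant of the unit of $H^*(M;\bZ_2)$, and put $c_-(H)=-c_+(\overline H)$, where $\overline H$ generates the inverse flow. By \cite{Sch00}, these numbers depend only on $\phi^1_H$ and on the mean value of $H$. So they are functions on the group
$$\hham(M)=\ham(M,\omega)\times\bR .$$
Their difference $\gamma=c_+-c_-$ descends to $\ham(M,\omega)$ and is called the spectral norm.

There are two main tools for describing the large-scale geometry of $\gamma$. The first is to embed normed spaces. Building on Usher \cite{Ush13} and Mailhot \cite{Mai22}, Feng and Zhang found rank-$\infty$ quasi-flats for co-disk bundles \cite{FZ24}, and later for all Liouville domains with non-zero symplectic cohomology and for some closed manifolds \cite{FZ25}. A flat only describes an abelian subgroup. The second tool, quasimorphisms, gives estimates that add up along arbitrary products. Recall that $\mu:G\to\bR$ is a \emph{homogeneous quasimorphism} if $\mu(g^k)=k\mu(g)$ for all $k\in\bZ$ and the defect $\sup|\mu(gh)-\mu(g)-\mu(h)|$ is finite.

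\begin{dfn}\label{dfn-control}
A homogeneous quasimorphism $\mu$ on $\hham(M)$ is {\rm spectrally controlled} if there are constants $L,L'$ such that, for all $g$,
$$|\mu(g)|\le L\max\{|c_+(g)|,|c_-(g)|\}+L'.$$
\end{dfn}

This includes every $\mu$ with $c_-\le\mu\le c_+$, and the pull-back of every $\gamma$-Lipschitz homogeneous quasimorphism on $\ham(M,\omega)$.

The Entov--Polterovich quasimorphism for $\mathbb{C}P^n$ satisfies the analogous inequality \cite{EP03}. So do the invariants of Monzner--Vichery--Zapolsky \cite{MVZ12} for the co-disk bundle $D^*\bT^n$. They are quasimorphisms by Shelukhin's proof \cite{She22} of Viterbo's conjecture \cite{Vit08}, and they detect the flat formed by functions of the momentum.

On a closed torus, the homogenization of $c_+$ is only a partial quasimorphism \cite{EP06}. This leaves open whether some other spectral invariant, or some average or combination of spectral invariants, is a quasimorphism. We show that none is. Throughout the paper,
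$$\bT=\bR^{2n}/\bZ^{2n},\qquad \omega=\sum_{j=1}^nA_j\,dp_j\wedge dq_j,\qquad A=\sum_{j=1}^nA_j,$$
with arbitrary $n\ge1$ and $A_j>0$. Up to a change of integral basis, this includes every linear symplectic form with rational periods.

\begin{thm}\label{thm-A}
Every spectrally controlled homogeneous quasimorphism on $\hham(\bT)$ is zero. In particular, $\ham(\bT)$ has no non-zero homogeneous quasimorphism that is Lipschitz for $\gamma$.
\end{thm}

The group $\ham(\bT)$ does contain large flats. For $u=(\alpha,\beta)\in\bZ^2\setminus\{0\}$, put $\ell_u^j=\alpha q_j+\beta p_j$ and $\ell_u=(\ell^1_u,\dots,\ell^n_u)$. For $f\in C^\infty(\bR/\bZ)$, define the \emph{shear}
$$a_u^f\in\hham(\bT),\quad\text{generated by the Hamiltonian }\ \sum_{j=1}^nf(\ell_u^j).$$
We use the same symbol for its image in $\ham(\bT)$. Then $a_u^fa_u^g=a_u^{f+g}$ and $\gamma(a_u^f)=n\osc f$, where $\osc f=\max f-\min f$. So each direction $u$ gives an infinite-dimensional flat.

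The next theorem is the geometric reason for Theorem \ref{thm-A}. The triangle inequality bounds a product of $k$ elements of norm $R$ by $kR$. After inserting one fixed element between the factors, $R$ is no longer multiplied by $k$.

\begin{thm}\label{thm-B}
Let $\cF\subset\ham(\bT)$ be finite, and let $R>0$ satisfy $\gamma(\phi)\le R$ for all $\phi\in\cF$. Then there is a product of two shears $U$, with $\gamma(U)\le 8nR$, such that
$$\gamma(\phi_1U\phi_2U\cdots\phi_kU)\le 16nR+21Ak$$
for all $k\ge1$ and all $\phi_1,\dots,\phi_k\in\cF$.
\end{thm}

Since $\gamma$ is invariant under conjugation, every asymptotic cone of $(\ham(\bT),\gamma)$ is a group with a bi-invariant metric.

\begin{cor}\label{cor-main}
Let $\phi\in\ham(\bT)$.
\begin{itemize}
\item[(i)] One can write $\phi=WU^{-1}$, where both $\gamma(W^k)$ and $\gamma(U^k)$ are at most $16n\gamma(\phi)+21Ak$ for all $k\ge1$.
\item[(ii)] For every $\varepsilon>0$ and all large $M$, the iterate $\phi^M$ is within spectral distance $\varepsilon M$ of a product of at most $\varepsilon M$ commutators.
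\item[(iii)] In any asymptotic cone of $(\ham(\bT),\gamma)$, every element is a product of two elements that generate bounded subgroups. Hence every Lipschitz homomorphism from the cone to a normed vector space is trivial.
\end{itemize}
\end{cor}

The simplest instance of the collapse concerns two transverse flats. Write $e_1=(1,0)$ and $e_2=(0,1)$.

\begin{thm}\label{thm-C}
Let $f_1,g_1,\dots,f_k,g_k\in C^\infty(\bR/\bZ)$ all have oscillation $N$. Put
$$w=a_{e_1}^{f_1}a_{e_2}^{g_1}\cdots a_{e_1}^{f_k}a_{e_2}^{g_k},\qquad m_w=n\sum_{i=1}^k(\min f_i+\min g_i+N).$$
Then $|c_\pm(w)-m_w|\le 2nN+2Ak$. In particular, $\gamma(w)\le 4nN+4Ak$.
\end{thm}

The maps $w$ are of egg-beater type, as in \cite{PS16}. For $N\gg k$, this word in $2k$ letters is at most about four times as large as one letter. For comparison, Polterovich and Shelukhin \cite{PS26} embedded a free group into $\ham(S^2)$ so that Hofer's norm is equivalent to the conjugation-invariant word norm.

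\begin{remark}
Our results concern $\gamma$. They do not exclude quasimorphisms that are Lipschitz only for Hofer's norm. Khanevsky \cite{Kha19} showed that several classical quasimorphisms on surfaces are not Hofer-Lipschitz. Theorem \ref{thm-A} concerns a smaller norm, but does not depend on how the quasimorphism is constructed. We do not treat surfaces of higher genus, nor linear forms on tori that do not split as above.
\end{remark}

\subsection{Method of proofs}
The proof of Theorem \ref{thm-B} has three steps.
\begin{itemize}
\item[(a)] A word in shears has a generating function of Chaperon's type \cite{Cha84}: a quadratic form plus a sum of periodic functions of one variable. We push a minimax cycle into a skeleton of the cubical lattice, as in the deformation theorem of Federer and Fleming \cite{FF60}. On the skeleton, all but a controlled number of the periodic functions are at their minima. This gives Proposition \ref{prop-skeleton} and Theorem \ref{thm-C}.
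\item[(b)] For spectral purposes, an arbitrary $\phi$ can be replaced by two shears and one real number. That number is the graph selector of Chaperon and Sikorav, taken for a pair of directions. The shears need only be of size comparable to $\gamma(\phi)$. This uses the bound on boundary depth by the spectral norm, which goes back to Kislev--Shelukhin \cite{KS21}.
\item[(c)] The upper and lower estimates require two different, nested pairs of directions. The selector is monotone under nesting, so the two selectors nearly agree far along a nested sequence. The terms proportional to $kR$ then cancel.
\end{itemize}

\subsection{Summary of current art}
The table compares the three basic examples. The bold entry is proved here.

\begin{center}
\begin{tabular}{c|c|c}
 & spectral norm & controlled quasimorphisms\\ \hline
$\mathbb{C}P^n$ & bounded \cite{EP03} & exist \cite{EP03}\\ \hline
$D^*\bT^n$ & rank-$\infty$ quasi-flats \cite{FZ24} & exist \cite{MVZ12,She22}\\ \hline
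$\bT^{2n}$ & rank-$\infty$ flats (shears) & {\bf none (Theorem \ref{thm-A})}
\end{tabular}
\end{center}

\section{Various ingredients in Floer theory and generating functions}

All homology groups have coefficients in $\bZ_2$. We write $V=\bR^{2n}$ and $\lambda=\sum_jA_jp_j\,dq_j$. Products of diffeomorphisms act from right to left.

\subsection{Spectral invariants}
The action of a contractible orbit is $\int H\,dt-\int\lambda$, computed on a lift to $V$. By \cite{Sch00}, the function $c_+$ on $\hham(\bT)$ is invariant under conjugation and satisfies
$$c_+(gh)\le c_+(g)+c_+(h),\qquad c_+(g\cdot({\rm id},t))=c_+(g)+t.$$
Moving the factors $E_i$ to the left replaces them by conjugates, so
\begin{equation}\label{eq-delete}
c_+(g_0E_1g_1\cdots E_kg_k)\le\sum_{i=1}^kc_+(E_i)+c_+(g_0g_1\cdots g_k).
\end{equation}

\subsection{Generating functions}
Call $S:\bT\times\bR^d\to\bR$ \emph{admissible} if there is a non-degenerate quadratic form $Q$ on $\bR^d$ such that $S-Q$ and its first derivatives are bounded. Put
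$$H^t_*(S)=H_*(\{S<t\},\{Q\le-\rho\}),\qquad\rho\gg0.$$
For large $t$ this group is $H_*(\bT)\otimes\theta$, where $\theta$ is the class of a large disk in a maximal negative subspace of $Q$. Let $c_+(S)$ be the infimum of those $t$ for which $[\bT]\otimes\theta$ comes from $H_*^t(S)$. Define $c_-(S)$ in the same way using $[{\rm pt}]\otimes\theta$. For the fiber function $S_z=S(z,\cdot)$, define $c(S_z)$ using $\theta$.

These numbers are monotone in $S$ and $1$-Lipschitz for the uniform norm. They satisfy \cite{Vit92}
\begin{equation}\label{eq-minimax}
c_-(S)\le c(S_z)\le c_+(S),\qquad c_-(S)=-c_+(-S),\qquad c(-S_z)=-c(S_z).
\end{equation}

Let $u,v\in\bZ^2$ be linearly independent. The subspaces $\ker\ell_u$ and $\ker\ell_v$ of $V$ are transverse Lagrangians. To $(x,x')\in V\times V$ we associate the point $z\in V$ and the covector $\zeta$ given by
$$\ell_u(z)=\ell_u(x'),\qquad \ell_v(z)=\ell_v(x),\qquad \zeta=\omega(\cdot,x'-x).$$
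This identifies $(\overline V\times V)/\bZ^{2n}$ symplectically with $T^*\bT$, and the diagonal with the zero section.

Let $g\in\hham(\bT)$ be generated by $H$. The graph of the lifted time-one map becomes a closed Lagrangian $\Gamma\subset T^*\bT$, Hamiltonian isotopic to the zero section. The Liouville form has the following primitive on $\Gamma$:
\begin{equation}\label{eq-primitive}
\int_0^1H_t(x(t))\,dt-\oint\lambda.
\end{equation}
Here the loop follows the orbit $x(t)$ from $x$ to $x'$, then the segment from $x'$ to $z$, then the segment from $z$ to $x$. At a fixed point of the lift, \eqref{eq-primitive} is the action. A \emph{$(u,v)$-generating function} of $g$ is an admissible function that generates $\Gamma$ and induces this primitive.

We use the following known facts.

\begin{prop}\label{prop-gf}
Every $g\in\hham(\bT)$ has a $(u,v)$-generating function. Any such function $S$ has the following properties.
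\begin{itemize}
\item[(i)] $c_\pm(S)=c_\pm(g)$.
\item[(ii)] For $z\in\bT$ and $b>2\gamma(g)$, a class in $H^t_*(S_z)$ that vanishes at some higher level already vanishes in $H_*^{t+b}(S_z)$.
\end{itemize}
\end{prop}

Existence is due to Sikorav \cite{Sik87}, and uniqueness to Viterbo and Th\'eret \cite{Vit92,The99}. The homology of sublevel sets agrees with filtered Lagrangian Floer homology in $T^*\bT$; see \cite{MO97} and \cite{MVZ12}. Under the covering $T^*\bT\to\overline\bT\times\bT$, the Floer complex of $\Gamma$ with the zero section becomes the Hamiltonian Floer complex of contractible orbits; for the diagonal, see \cite{LZ18}. This gives (i). Part (ii) bounds the boundary depth of $\Gamma$ with a cotangent fiber by its spectral norm; see \cite{KS21} and \cite[Section 6.2]{BC21}.

\begin{lemma}\label{lem-compose}
Let $S$ be a $(u,v)$-generating function of $g$. Then $-S$ is a $(v,u)$-generating function of $g^{-1}$, and
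$$S(z,\xi)+\sum_jf(\ell_u^j(z))+\sum_jf'(\ell_v^j(z))$$
is a $(u,v)$-generating function of $a_u^f\,g\,a_v^{f'}$, for any $f,f'\in C^\infty(\bR/\bZ)$.
\end{lemma}

\begin{proof}
Exchanging $x$ with $x'$ and $u$ with $v$ preserves $z$ and changes the signs of $\zeta$ and \eqref{eq-primitive}. The shear $a_u^f$ moves $x'$ along $\ker\ell_u$. So it changes neither $z$ nor $\oint\lambda$. It adds $\sum_jf(\ell^j_u(z))$ to \eqref{eq-primitive}, and the differential of this function to $\zeta$. The same applies to $a_v^{f'}$ and $x$.
\end{proof}

Taking $g={\rm id}$ shows that $c_+(a_u^f)=n\max f$ and $c_-(a^f_u)=n\min f$.

\subsection{Words in shears}
Let $u_1,\dots,u_m\in\bZ^2$, with indices taken modulo $m$. Put $D_{i,i'}=\det(u_i,u_{i'})$ and assume $D_{i,i+1}\ne0$ for all $i$.

A point $\mathbf z=(z_1,\dots,z_m)$ of $Z=(\bR^n)^m$ determines a closed polygon in $V$ whose $i$-th side lies in $\{\ell_{u_i}=z_i\}$. Let $P_i$ be the corner between the sides $i$ and $i+1$, and traverse the $i$-th side from $P_i$ to $P_{i-1}$. Define a quadratic form on $Z$ by
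$$Q(\mathbf z)=-\oint\lambda .$$
It is an orthogonal sum $Q=\bigoplus_jQ_j$ over the $n$ coordinate planes.

Let $X_i^j$ be the constant Hamiltonian vector field of $\ell^j_{u_i}$, and write $P_{i-1}-P_i=\sum_jt_i^jX_i^j$. By Stokes' formula,
\begin{equation}\label{eq-gradient}
\partial Q/\partial z_i^j=-t^j_i .
\end{equation}
We have $\ell^j_{u_{i-1}}(X^j_i)=D_{i-1,i}/A_j$ and $D_{i,i+1}u_{i-1}-D_{i-1,i+1}u_i+D_{i-1,i}u_{i+1}=0$. Therefore
$$t^j_i=A_j\left(\frac{z^j_{i-1}}{D_{i-1,i}}-\frac{D_{i-1,i+1}\,z^j_i}{D_{i-1,i}D_{i,i+1}}+\frac{z^j_{i+1}}{D_{i,i+1}}\right).$$
Put $\kappa=\max_i|D_{i-1,i+1}|$. The denominators are non-zero integers, so the Hessian of $Q_j$ has absolute row sums at most $A_j(2+\kappa)$. Thus
\begin{equation}\label{eq-norm}
|Q_j(\eta)|\le A_j(1+\kappa/2)\,|\eta|^2 .
\end{equation}

By \eqref{eq-gradient}, the kernel of $Q$ consists of the polygons reduced to a point. It is the space
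$$K=\{(\ell_{u_1}(z),\dots,\ell_{u_m}(z)):z\in V\}\cong V.$$
Let $\Lambda\subset K$ correspond to $\bZ^{2n}$. The subspace $Z_0=\{z_1=z_m=0\}$ is a complement of $K$. Hence $Z/\Lambda=\bT\times Z_0$, and $Q$ is non-degenerate on $Z_0$. The projection to $\bT$ records the corner $P_m$.

\begin{lemma}\label{lem-word}
The function
$$S(\mathbf z)=Q(\mathbf z)+\sum_{i=1}^m\sum_{j=1}^nf_i(z_i^j)$$
on $\bT\times Z_0$ is a $(u_1,u_m)$-generating function of $a_{u_1}^{f_1}\cdots a_{u_m}^{f_m}$.
\end{lemma}

\begin{proof}
The function is admissible. Suppose first that $f_1=f_m=0$. By \eqref{eq-gradient}, the fiber-critical equations are $t_i^j=f_i'(z_i^j)$ for $1<i<m$. They are regular, since the $i$-th equation can be solved for $z_{i-1}$. They say that $P_{i-1}$ is the image of $P_i$ under the lift of the $i$-th shear. So $x=P_{m-1}$ is sent to $x'=P_1$, and the associated point $z$ is $P_m$.

The differential of $S$ along the base is
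$$-\sum_j\big(t_1^j\,d\ell^j_{u_1}+t_m^j\,d\ell^j_{u_m}\big)=\omega(\cdot,x'-x).$$
The value of $S$ is \eqref{eq-primitive}. The general case follows from Lemma \ref{lem-compose}.
\end{proof}

Call $(u_1,\dots,u_r)$, with $r\ge2$, a \emph{round} if the lines $\bR u_i$ make angles $\vartheta_i$ with the first axis that can be chosen so that
$$\vartheta_1<\dots<\vartheta_r<\vartheta_1+\pi.$$
The group ${\rm SL}_2(\bR)$ takes rounds to rounds.

\begin{lemma}\label{lem-index}
Suppose that $(u_1,\dots,u_m)$ consists of $k$ repetitions of a round of length $r$. Then $Q\ge0$ on the subspace where $z_i=0$ for all $i\equiv1\pmod r$. In particular, the negative index of $Q$ is at most $nk$.
\end{lemma}

\begin{proof}
Apply the same element of ${\rm SL}_2(\bR)$ in each coordinate plane, so that $u_1$ is a multiple of $(0,1)$. This does not change $\oint\lambda$. For $2\le i\le r$, the vector $u_i$ is then a multiple of $(1,\sigma_i)$, with $\sigma_2<\dots<\sigma_r$.

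The sides with $i\equiv1$ lie in $\{p=0\}$ and contribute nothing to $Q$. Consider one of the $k$ groups of sides between them, in the $j$-th plane. Let $h_i$ be the $p_j$-coordinate of $P_i$, so that $h_1=h_r=0$. Along the $i$-th side we have $dq_j=-\sigma_i\,dp_j$. The group therefore contributes
$$\frac{A_j}2\sum_{i=2}^r\sigma_i(h_{i-1}^2-h_i^2)=\frac{A_j}2\sum_{i=2}^{r-1}(\sigma_{i+1}-\sigma_i)h_i^2\ \ge0 .$$
The subspace has codimension $nk$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm-C}}

\begin{prop}\label{prop-skeleton}
Suppose that $(u_1,\dots,u_m)$ consists of $k$ repetitions of a round, and that $\osc f_i\le N$ for all $i$. Then
$$c_+(a_{u_1}^{f_1}\cdots a_{u_m}^{f_m})\le n\sum_{i=1}^m\min f_i+n(k+2)N+(1+\kappa/2)Am .$$
\end{prop}

\begin{proof}
Let $S$ be the function of Lemma \ref{lem-word}. Decompose $Z=K\oplus Z^-\oplus Z^+$ orthogonally into the zero, negative and positive eigenspaces of $Q$. Let $D\subset Z^-$ be a large disk. The relative cycle $(K/\Lambda)\times D$ represents $[\bT]\otimes\theta$. By Lemma \ref{lem-index}, its dimension $d$ is at most $n(k+2)$.

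Choose a minimum point $y_i\in\bR$ of each $f_i$. Divide $Z$ into unit cubes by the hyperplanes $z_i^j\in y_i+\bZ$. The lattice $\Lambda$ acts freely by integer translations, so this gives a cell structure on $Z/\Lambda$.

We push the cycle into the $d$-skeleton. In each cell of dimension greater than $d$, starting from the top dimension, project radially from an interior point that is not in the image. Such a point exists, because at each stage the cycle is a Lipschitz image of a compact $d$-dimensional manifold. Every point stays in a closed cube that contains it. Thus $e\in K\times D$ is moved to $e+\eta$, where all coordinates of $\eta$ have absolute value at most $1$.

The positive eigenspace splits according to the coordinate planes. So \eqref{eq-norm} gives
$$Q(e+\eta)=Q(e^-+\eta^-)+Q(\eta^+)\le Q(\eta^+)\le(1+\kappa/2)Am .$$
On $K\times\partial D$ the term $Q(e^-+\eta^-)$ stays arbitrarily negative during the deformation, provided that $D$ is large. Hence the new cycle also represents $[\bT]\otimes\theta$.

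At a point of the $d$-skeleton, at most $d$ of the coordinates $z_i^j$ lie outside $y_i+\bZ$. Therefore
$$\sum_{i,j}f_i(z_i^j)\le n\sum_i\min f_i+dN$$
on the new cycle. Add the two estimates and apply Proposition \ref{prop-gf}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Both $(e_1,e_2)$ and $(e_2,e_1)$ are rounds, with $\kappa=0$. Proposition \ref{prop-skeleton} gives $c_+(w)\le m_w+2nN+2Ak$. The letters of $w^{-1}$ have minima $-\min f_i-N$ and $-\min g_i-N$. So the same proposition gives $c_+(w^{-1})\le-m_w+2nN+2Ak$. Finally, $-c_+(w^{-1})=c_-(w)\le c_+(w)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}
Let $\det(u,v)=\pm1$, and let $S$ be a $(u,v)$-generating function of $g\in\hham(\bT)$. Define the \emph{selector}
$$s_{u,v}(g)=c(S_0),$$
where $S_0$ is the fiber function over $0\in\bT$. The next proposition shows in particular that it does not depend on $S$. By \eqref{eq-minimax} and Lemma \ref{lem-compose},
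\begin{equation}\label{eq-selector}
c_-(g)\le s_{u,v}(g)\le c_+(g),\qquad s_{v,u}(g^{-1})=-s_{u,v}(g).
\end{equation}

A \emph{well} of depth $N$ and width $\rho$ is a smooth function $f:\bR/\bZ\to[0,N]$ with $f(0)=0$ and $f=N$ outside $(-\rho,\rho)$.

\begin{prop}\label{prop-well}
Let $N>3\gamma(g)$ and $\varepsilon>0$. Every sufficiently narrow well $f$ of depth $N$ satisfies
$$s_{u,v}(g)\le c_+(a_u^{-f}\,g\,a_v^{-f})\le s_{u,v}(g)+\varepsilon .$$
\end{prop}

\begin{proof}
Write $s=s_{u,v}(g)$ and $F=\sum_jf(\ell^j_u)+\sum_jf(\ell_v^j)$. By Lemma \ref{lem-compose}, the middle term equals $c_+(S-F)$. Since $F(0)=0$, the first inequality follows from \eqref{eq-minimax}.

Choose $\delta>0$ with $2\delta\le\varepsilon$ and $3\gamma(g)+2\delta\le N$. The functions $\ell^j_u,\ell^j_v$ are coordinates on $\bT$, because $\det(u,v)=\pm1$. Let $B\subset\bT$ be the closed cube on which they all have absolute value at most the width $\rho$ of $f$. Then $F\ge0$ everywhere, and $F\ge N$ outside ${\rm int}\,B$.

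If $\rho$ is small, a cut-off gives an admissible function $S'$ such that $|S'-S|\le\delta$ and $S'(z,\cdot)=S_0$ for $z$ near $B$. Put
$$t=s+\delta,\qquad Y=\{S'<t+N\},\qquad X=Y\setminus({\rm int}\,B\times\{S_0\ge t\}).$$
We have $S'-F<t$ on $X$. It therefore suffices to show that $[\bT]\otimes\theta$ comes from $X$. Indeed, this gives $c_+(S-F)\le t+\delta\le s+\varepsilon$.

For every level $\tau$, passing to homology relative to the complement of ${\rm int}\,B\times\bR^d$ gives a map
$$r:H^\tau_*(S')\to H^\tau_{*-2n}(S_0).$$
It commutes with increasing $\tau$ and takes $[\bT]\otimes\theta$ to $\theta$. By excision,
$$H_*(Y,X)=H_{*-2n}(\{S_0<t+N\},\{S_0<t\}),$$
and the map $H_*^{t+N}(S')\to H_*(Y,X)$ is $r$ followed by the natural projection.

Let $t_1=c_+(g)+2\delta$, so that $t_1\ge t$. Choose $\alpha\in H^{t_1}_*(S')$ mapping to $[\bT]\otimes\theta$, and $\sigma\in H^t_*(S_0)$ mapping to $\theta$. The class $r(\alpha)-\sigma\in H^{t_1}_*(S_0)$ vanishes at high levels. By Proposition \ref{prop-gf}(ii), it already vanishes at level $t_1+2\gamma(g)+\delta$. Since $c_+(g)\le s+\gamma(g)$ by \eqref{eq-selector}, we have
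$$t_1+2\gamma(g)+\delta\le s+3\gamma(g)+3\delta\le t+N .$$
So $r(\alpha)=\sigma$ at level $t+N$, and the image of $\alpha$ in $H_*(Y,X)$ is zero. By exactness, $\alpha$ comes from $X$.
\end{proof}

\begin{lemma}\label{lem-monotone}
Suppose that $(u,u',v',v)$ is a round and that $\det(u,v)=\det(u',v')=1$. Then $s_{u,v}(g)\le s_{u',v'}(g)$ for every $g$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. By Proposition \ref{prop-well}, we can write $g=a_{u'}^fEa_{v'}^f$, where $f$ is a well and $c_+(E)\le s_{u',v'}(g)+\varepsilon$. Put $h=a^f_{u'}a^f_{v'}$.

Lemma \ref{lem-word}, applied to $a_u^0a_{u'}^fa_{v'}^fa_v^0$, gives a $(u,v)$-generating function of $h$. Its fiber over $0$ is $Z_0$. The form $Q$ is non-degenerate on $Z_0$, and non-negative there by Lemma \ref{lem-index}. So it is positive definite, and $s_{u,v}(h)$ is the minimum of the fiber function. This minimum is $0$, since $f\ge0$ and $f(0)=0$.

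Let $f'$ be a sufficiently deep and narrow well. Proposition \ref{prop-well} and \eqref{eq-delete} give
$$s_{u,v}(g)\le c_+(a_u^{-f'}ga_v^{-f'})\le c_+(E)+c_+(a_u^{-f'}ha_v^{-f'})\le s_{u',v'}(g)+2\varepsilon .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Lift each element of $\cF$ to $\hham(\bT)$. Put $N=4R$ and $\varepsilon=A/3$.

\emph{Step 1: the directions.} Let $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. For $l\ge0$, put
$$u_l=M^le_1,\qquad v_l=M^le_2,\qquad x_l=M^l(3,1),\qquad y_l=M^l(1,2).$$
For $l=0$, the sequence $(u_l,x_l,u_{l+1},v_{l+1},y_l,v_l)$ is
$$(1,0),\ (3,1),\ (2,1),\ (1,1),\ (1,2),\ (0,1).$$
This is a round, and hence so is the corresponding sequence for every $l$. It follows that
\begin{equation}\label{eq-rounds}
(u_{l+1},v_{l+1},y_l,x_l)\qquad\text{and}\qquad(x_l,y_l,v_l,u_l)
\end{equation}
are rounds. In each of them, the determinants of the two non-adjacent pairs have absolute values $3$ and $2$. So $\kappa=3$ for every $l$.

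Write $s_l=s_{u_l,v_l}$. By Lemma \ref{lem-monotone} and \eqref{eq-selector}, the sequence $s_l(\phi)$ is non-decreasing and bounded. Since $\cF$ is finite, we can fix $l$ such that
\begin{equation}\label{eq-close}
s_{l+1}(\phi)-s_l(\phi)\le\varepsilon\qquad\text{for all }\phi\in\cF .
\end{equation}

\emph{Step 2: replacing the factors by shears.} Take a sufficiently narrow well $f$ of depth $N$. Apply Proposition \ref{prop-well} to $\phi$ with the pair $(u_{l+1},v_{l+1})$, and to $\phi^{-1}$ with the pair $(v_l,u_l)$. Using \eqref{eq-selector}, we get for all $\phi\in\cF$
\begin{align*}
\phi&=a^f_{u_{l+1}}E_\phi\,a^f_{v_{l+1}},& c_+(E_\phi)&\le s_{l+1}(\phi)+\varepsilon,\\
\phi^{-1}&=a^f_{v_l}E'_\phi\,a^f_{u_l},& c_+(E'_\phi)&\le-s_l(\phi)+\varepsilon .
\end{align*}
Define
$$U=a_{y_l}^fa_{x_l}^f .$$
Then $\gamma(U)\le2nN=8nR$.

\emph{Step 3: the two estimates.} Let $w=\phi_1U\cdots\phi_kU$. Remove the factors $E_{\phi_i}$ by \eqref{eq-delete}, and apply Proposition \ref{prop-skeleton} to the first round in \eqref{eq-rounds}. Here $m=4k$, $\kappa=3$, and all minima are zero. We obtain
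\begin{align*}
c_+(w)&\le\sum_i\big(s_{l+1}(\phi_i)+\varepsilon\big)+c_+\big((a^f_{u_{l+1}}a^f_{v_{l+1}}a^f_{y_l}a^f_{x_l})^k\big)\\
&\le\sum_is_{l+1}(\phi_i)+k\varepsilon+n(k+2)N+10Ak .
\end{align*}
For $w^{-1}=U^{-1}\phi_k^{-1}\cdots U^{-1}\phi_1^{-1}$ we use the second round. Now two of every four letters have minimum $-N$, so
\begin{align*}
c_+(w^{-1})&\le\sum_i\big(-s_l(\phi_i)+\varepsilon\big)+c_+\big((a^{-f}_{x_l}a^{-f}_{y_l}a^f_{v_l}a^f_{u_l})^k\big)\\
&\le-\sum_is_l(\phi_i)+k\varepsilon-2nkN+n(k+2)N+10Ak .
\end{align*}
In the sum of these inequalities, the terms in $kN$ cancel. With \eqref{eq-close}, we conclude that
$$\gamma(w)\le3k\varepsilon+4nN+20Ak=16nR+21Ak .\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
(i) The case $\phi={\rm id}$ is trivial. Otherwise, apply Theorem \ref{thm-B} with $\cF=\{{\rm id},\phi\}$ and $R=\gamma(\phi)$, and put $W=\phi U$.

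(ii) Fix an integer $m>(1+42A)/\varepsilon$, and write $\phi^m=WU^{-1}$ as in (i). Then $\phi^{mk}=W^kU^{-k}C_k$, where $C_k$ is a product of at most $k$ commutators. For $M=mk+r$ with $0\le r<m$, it follows that
$$\gamma(\phi^MC_k^{-1})\le42Ak+C,$$
with $C$ independent of $M$. Both $k$ and this bound are at most $\varepsilon M$ for large $M$.

(iii) Represent an element $g$ of the cone by a sequence, and apply (i) to each term. For each fixed $k$, the summand $21Ak$ disappears after rescaling. So $g$ is a product of two elements all of whose powers have norm at most $16n\|g\|$. A Lipschitz homomorphism to a normed vector space vanishes on every bounded subgroup.
\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}
Let $\mu$ be spectrally controlled, with constants $L,L'$ and defect $D$. Homogeneous quasimorphisms are additive on commuting elements. So $t\mapsto\mu({\rm id},t)$ is additive and locally bounded, and hence equals $\nu t$ for some $\nu\in\bR$. Applying Definition \ref{dfn-control} to $g\cdot({\rm id},-c_+(g))$ gives
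\begin{equation}\label{eq-control}
|\mu(g)-\nu c_+(g)|\le L\gamma(g)+L' .
\end{equation}

We first show that $\nu=0$. Let $f,f'\in C^\infty(\bR/\bZ)$ have range $[0,1]$, and let $N$ be a positive integer. Put $w=a_{e_1}^{Nf}a_{e_2}^{Nf'}$. Apply \eqref{eq-control} and Theorem \ref{thm-C} to $w^k$, divide by $k$, and let $k\to\infty$. This gives
$$|\mu(w)-\nu nN|\le2A|\nu|+4AL .$$
On the other hand, $\mu(w)$ differs from $N\mu(a_{e_1}^f)+N\mu(a_{e_2}^{f'})$ by at most $D$. Letting $N\to\infty$, we find
$$\mu(a_{e_1}^f)+\mu(a_{e_2}^{f'})=\nu n .$$
Therefore the additive functional $f\mapsto\mu(a_{e_1}^f)$ takes the same value on all functions with range $[0,1]$.

Choose two such functions $f_1,f_2$ with disjoint supports. Then $f_1+f_2$ also has range $[0,1]$, so the common value is $0$. The function $1-f_1$ has range $[0,1]$ as well. Hence
$$\nu n=\mu(a_{e_1}^1)=\mu(a_{e_1}^{f_1})+\mu(a_{e_1}^{1-f_1})=0 .$$

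It follows that $\mu$ descends to $\ham(\bT)$ and satisfies $|\mu|\le L\gamma+L'$. Write an arbitrary $\phi$ as $WU^{-1}$, as in Corollary \ref{cor-main}(i). Then
$$|\mu(W)|=\lim_{k\to\infty}\frac{|\mu(W^k)|}k\le21AL,$$
and the same bound holds for $U$. Thus $|\mu(\phi)|\le42AL+D$ for every $\phi$. A bounded homogeneous quasimorphism is zero. \qed

\end{document}
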